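\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{anysize}
\usepackage{paralist}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{proposition}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{mainthm}{\bf Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}

\newcommand{\sd}{\operatorname{sd}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\title{Null-homotopies, products and LC manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Benedetti (2009) proved that products of locally constructible (LC) manifolds are LC. We determine all the manifolds that are factors of an LC product. In the PL case they are exactly the simply connected ones. If $M$ is such a manifold, then, without any subdivision, all high powers of $M$ are LC, and so is the product of $M$ with any LC manifold of large dimension, or with any $2$-sphere of large treewidth. We also show that for $d\neq 4$ a closed topological $d$-manifold has an LC triangulation if and only if it is simply connected and triangulable. In particular, for each $d>5$ some LC $d$-manifolds admit no PL structure.
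\end{abstract}

\section{Introduction}

\emph{Products} can remove obstructions to collapsibility. Zeeman \cite{Zeeman} observed that the dunce hat, which has no free face, becomes polyhedrally collapsible once it is multiplied by a segment. Work of Dierker, Lickorish and Cohen (see \cite{Cohen}) extended this to all contractible complexes, with a cube in place of the segment. Adiprasito and Benedetti \cite{AB} later showed that no subdivision is needed if the dimension of the cube is large enough.

For closed manifolds, a related property is \emph{local constructibility}, introduced by Durhuus and Jonsson \cite{DJ} in discrete quantum gravity. By Benedetti and Ziegler \cite{BZ} (see also \cite{Ben09}), it can be phrased as follows:

\medskip
\emph{A $d$-manifold is LC when deleting one facet leaves a complex that collapses down to dimension at most $d-2$.}
\medskip

\noindent LC manifolds are simply connected, and all $2$-spheres are LC \cite{DJ}. In contrast, a short and complicated knot prevents a $3$-sphere from being LC \cite{BZ}.

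Benedetti \cite{Ben09} proved that $M\times N$ is LC whenever $M$ and $N$ are, and concluded that for $d\ge4$ some LC $d$-manifolds are not spheres. He subsequently strengthened this conclusion: every simply connected PL manifold of dimension $d \ne 4$ becomes LC after sufficiently many barycentric subdivisions \cite{Ben16}. To our knowledge this is the best result to date \cite{BP}. It says nothing about non-PL manifolds, nor about products whose factors are not LC and may not be subdivided.

Here we treat both cases. Call a $d$-manifold \emph{strongly simply connected} if the complement of its $(d-3)$-skeleton is simply connected. For PL manifolds, and so for all manifolds of dimension at most four, this just means ``simply connected''.

\begin{mainthm}\label{main1}
For any manifold $M$, the following are equivalent:
\begin{compactenum}[\rm (i)]
\item $M$ is strongly simply connected;
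\item $M\times N$ is LC for some manifold $N$;
\item $M\times N$ is LC for every LC manifold $N$ of sufficiently large dimension;
\item $M\times S$ is LC for every $2$-sphere $S$ whose dual graph has sufficiently large treewidth;
\item the $k$-fold product $M^k$ is LC for all sufficiently large $k$.
\end{compactenum}
\end{mainthm}

\noindent The thresholds depend on $M$, and the theorem of \cite{Ben09} says that none is needed if $M$ is LC. In general the treewidth condition cannot be dropped, or replaced by a lower bound on the number of facets (Proposition~\ref{prop:sharp}). On the other hand, already two factors may suffice in (v): there is a $3$-sphere that is not LC, but whose square is (Example~\ref{ex:square}).

The idea of the proof is as follows. We pass to the dual $2$-skeleta $X$ of $M$ and $Y$ of $N$. The loops of $X$ bound disks, but these are singular and cannot be used for collapsing. If $Y$ contains a finely divided disk $D$, we use $D$ as the domain of the null-homotopies and approximate their graph by a subcomplex of $X\times D$. Using a second factor to make room is the principle behind \cite{AB,Cohen,Zeeman}. What is new here is that a two-dimensional factor is enough, while $X$ is neither contractible nor subdivided.

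The same condition on the $(d-3)$-skeleton determines which topological types occur.

\begin{mainthm}\label{main2}
Let $d\ge2$, $d\ne4$.
\begin{compactenum}[\rm (a)]
\item A $d$-manifold has an LC subdivision if and only if it is strongly simply connected.
\item A closed connected topological $d$-manifold has an LC triangulation if and only if it is simply connected and triangulable.
\end{compactenum}
In particular, all closed simply connected topological $5$- and $6$-manifolds have LC triangulations, and for each $d\ge6$ some LC $d$-manifolds are not homeomorphic to any PL manifold.
\end{mainthm}

\noindent The PL case is the theorem of \cite{Ben16}, which we use in the proof. Part (b) does not follow from (a) alone, since some non-PL spheres have no LC subdivision (Example~\ref{ex:susp}). We do not settle the case $d=4$ of Main Theorem~\ref{main2}; see Remark~\ref{rem:four}.

\subsection{Definitions}

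All complexes are finite. As in \cite{Ben09}, a \emph{$d$-manifold} is a polytopal complex homeomorphic to a closed connected topological manifold, and a product carries the product cell structure. We always assume $d\ge2$. A \emph{ridge} is a $(d-1)$-face, $M^{(j)}$ is the $j$-skeleton of $M$, and $\sd$ denotes barycentric subdivision. For collapses, general position and regular neighborhoods we refer to \cite{Hudson,RS}; for treewidth, to \cite{Diestel}.

In a $d$-manifold $M$, the link of a face of codimension at most $3$ is a sphere. Hence the dual blocks $\sigma^*$ of these faces $\sigma$ form a regular CW complex. Its $2$-skeleton $X(M)$ is the \emph{dual $2$-skeleton} of $M$, and its $1$-skeleton is the \emph{dual graph}. This complex has the \emph{intersection property}: a nonempty intersection of closed cells is a closed cell. Indeed, if $\sigma^*$ and $\rho^*$ meet, their intersection is dual to the smallest face containing $\sigma$ and $\rho$. Note that $X(M\times N)$ is the $2$-skeleton of $X(M)\times X(N)$.

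The faces of $M$ whose link is not a PL sphere form a subcomplex $\Sigma$ of dimension at most $d-4$. The \emph{regular part} $V(M)=M\setminus\Sigma$ is a connected PL manifold, and subdividing $M$ does not change it. The complex $X(M)$ is a deformation retract of $M\setminus M^{(d-3)}$. So by general position
\[
\pi_1(X(M))\;\cong\;\pi_1(M\setminus M^{(d-3)})\;\cong\;\pi_1(V(M)).
\]
In particular, being strongly simply connected is invariant under subdivision.

Let $W$ be a regular CW complex and $G$ a nonempty subgraph of its $1$-skeleton. We call the vertices and edges of $G$ \emph{known}; a subcomplex is known if its $1$-skeleton is. There are two ways to enlarge $G$:
\begin{compactitem}[ -- ]
\item a \emph{tree move} adds an edge with exactly one known endpoint, and its other endpoint;
\item a \emph{cell move} adds the only unknown edge of some $2$-cell.
\end{compactitem}
We say that $W$ \emph{grows from} $G$ if all of $W$ can be made known by such moves, and that $W$ is \emph{growable} if it grows from a vertex. Tree moves can always be performed first, and they then form a spanning tree, so the choice of the vertex is irrelevant. We will often use that a sequence of moves remains valid if we start from a larger graph, as long as this graph contains none of the vertices that the sequence adds. (Superfluous cell moves are skipped.)

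Every move is an elementary expansion, so growable complexes are simply connected. Every regular CW $2$-disk is growable: take a spanning tree, and add the other edges along the dual spanning tree, from its leaves towards the outer region.

Finally, let $Q=[0,1]^2$. A regular CW complex is \emph{$m$-wide} if it has a subcomplex $D$ that admits a homeomorphism to $Q$ under which all closed cells of $D$ have diameter at most $1/m$. A manifold $N$ is $m$-wide if $X(N)$ is.

\section{Proof of the main results}

The section is arranged as follows:
\begin{compactitem}[ -- ]
\item Main Theorem~\ref{main1} is deduced from a relative product theorem (Theorem~\ref{thm:relative}), whose core is Proposition~\ref{prop:core}, and from a criterion for being wide (Proposition~\ref{prop:wide});
\item Main Theorem~\ref{main2} is deduced from Propositions~\ref{prop:subdivide} and~\ref{prop:retriangulate}.
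\end{compactitem}

\noindent We begin by dualizing the characterization of LC manifolds.

\begin{lemma}[cf.\ Benedetti--Ziegler {\cite[Theorem~2.1]{BZ}}]\label{lem:dual}
A manifold $M$ is LC if and only if $X(M)$ is growable.
\end{lemma}

\begin{proof}
In a collapse of $M-\Delta$ we may remove the pairs (ridge, facet) first and the pairs ($(d-2)$-face, ridge) next. Declare a vertex or an edge of $X(M)$ known once the dual face has been removed. The collapses of the first kind are then exactly the tree moves. When all facets are gone, those of the second kind are exactly the cell moves. The dimension has dropped to at most $d-2$ precisely when everything is known.
\end{proof}

In a product $X\times Y$ the edges are of two types: \emph{horizontal} edges $e\times y$, with $y$ a vertex of $Y$, and \emph{vertical} edges $w\times f$, with $w$ a vertex of $X$. Two edges $e$ and $f$ span a \emph{square} $e\times f$. If $G$ is the known graph, its \emph{fiber} $G_y$ is the subgraph of $X$ formed by the cells $\alpha$ such that $\alpha\times y$ is known.

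\begin{lemma}\label{lem:transport}
Let $f=yy'$ be an edge of $Y$, and let $H$ be a subgraph of $X$ such that $H\times y$ is known. Suppose that each component of $H\cap G_{y'}$ has a vertex $w$ for which $w\times f$ is known. Then $H\times f$ can be made known, without adding anything outside of it.
\end{lemma}

\begin{proof}
If $ww'$ is an edge of $H\cap G_{y'}$ and $w\times f$ is known, the square $ww'\times f$ yields $w'\times f$. Thus we obtain $w\times f$ for all vertices $w$ of $H\cap G_{y'}$. For the other vertices $w$ of $H$ the vertex $w\times y'$ is unknown, so we can add $w\times f$ by a tree move. Now the squares $e\times f$ yield $e\times y'$ for all edges $e$ of $H$.
\end{proof}

\noindent We call this \emph{transporting $H$ along $f$}.

\begin{lemma}\label{lem:complete}
Let $X$ and $Y$ be connected, and suppose that $X\times y_0$ and $v\times Y$ are known, for some vertices $y_0$ and $v$. Let $T$ be a spanning tree of $Y$. For $y\ne y_0$, let $f_y$ be the first edge on the path in $T$ from $y$ to $y_0$. If each component of each fiber $G_y$, $y \ne y_0$, has a vertex $w$ for which $w\times f_y$ is known, then $X\times Y$ grows from $G$.
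\end{lemma}

\begin{proof}
Transport the whole $1$-skeleton of $X$ along the edges of $T$, moving away from $y_0$. All fibers are now complete, hence connected. Since $v\times Y$ is known, we can then transport along the remaining edges of $Y$.
\end{proof}

Taking $G=(X\times y_0)\cup(v\times Y)$, we recover the theorem of \cite{Ben09} in dual form:

\begin{cor}[Benedetti]\label{cor:product}
A product of growable complexes is growable.
\end{cor}

If $X$ is simply connected but not growable, like the dunce hat, the fiber $X\times y_0$ cannot be completed on its own. The next result completes it by a detour through the other fibers.

\begin{proposition}\label{prop:core}
Let $X_0$ be a simply connected regular CW complex of dimension at most $2$, with the intersection property. Let $X_1$ be obtained from $X_0$ by attaching a pendant edge $uv$ at a vertex $u$. There is an $m$, depending only on $X_0$, such that $X_1\times Y$ grows from $v\times Y$ for every connected $m$-wide complex $Y$.
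\end{proposition}

\begin{proof}
There are finitely many choices for $u$, so we may let $m$ depend on $u$. Choose a spanning tree $K$ of $X_0$ and set $K^+=K\cup uv$. Let $e_i=a_ib_i$, for $i=1,\dots,k$, be the edges of $X_0$ outside $K$. If there are none, we add $X_1\times y_0$ by tree moves and apply Lemma~\ref{lem:complete}; so assume $k\ge1$. Let $\gamma_i$ be the loop that runs in $K$ from $u$ to $a_i$, crosses $e_i$, and returns to $u$ in $K$.

\smallskip
\emph{The null-homotopies.} Fix rectangles $Q_i=[\alpha_i,\beta_i]\times[0,\frac12]$ with $0<\alpha_1<\beta_1<\dots<\alpha_k<\beta_k<1$. Since $X_0$ is simply connected, there is a continuous map $\varphi\colon Q\to X_0$ that traces $\gamma_i$ from left to right along the bottom side of $Q_i$, and is constantly $u$ outside the rectangles. Let $J_i$ be the open interval of the bottom side of $Q$ that is mapped to the interior of $e_i$. Its left end is mapped to $a_i$ and its right end to $b_i$. The rest of $\partial Q$, outside the $J_i$, is mapped into $K$.

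Let $C\subset Q$ consist of the left, top and right sides of $Q$, together with one vertical segment of full height strictly between any two consecutive rectangles. The open stars of the vertices cover $X_0$. So for $m$ large, every subset of $Q$ of diameter at most $1/m$
\begin{compactenum}[(1)]
\item is mapped by $\varphi$ into the open star of some vertex, and
\item does not meet both $C$ and a rectangle.
\end{compactenum}
Fix such an $m$. Let $Y$ be $m$-wide, and identify the disk $D\subset Y$ with $Q$.

\smallskip
\emph{Their graph.} The carrier of a point of $X_0$ is the smallest closed cell containing it. For a closed cell $\rho$ of $D$, let $c(\rho)$ be the intersection of the carriers of all points of $\varphi(\rho)$. By (1) it contains a vertex, so it is a closed cell of $X_0$. If $\rho\subset\rho'$ then $c(\rho)\supset c(\rho')$. Therefore
\[
Z\;=\;\bigcup_{\rho\in D}\;c(\rho)\times\rho
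\]
is a subcomplex of $X_0\times D$, and a cell $\alpha\times\rho$ belongs to $Z$ if and only if $\alpha\subset c(\rho)$.

Let $R_0$ be the $1$-skeleton of the union of the closed cells of $D$ that meet $C$. It is connected, and $\varphi\equiv u$ on it by (2). Let $R$ be the union of $R_0$ with all edges of $\partial D$ that meet no $J_i$. By (2), these edges form $k$ arcs, each of which meets $R_0$. Hence $R$ is connected. Since $\varphi(R)\subset K$, for every vertex $y$ of $R$ the cell $c(y)$ is a vertex or an edge of $K$.

For a fixed $i$, the edges of $\partial D$ that meet $J_i$ form a path $z_0,z_1,\dots,z_{r+1}$, listed from left to right. Its endpoints lie in $R$, while $z_1,\dots,z_r$ lie in $J_i$ and so not in $R$. We have $r\ge1$ by (1), because no open star of a vertex contains both $a_i$ and $b_i$. Writing $f_j=z_jz_{j+1}$, we get
\begin{equation}\label{eq:cross}
c(f_0)=a_i,\qquad c(f_r)=b_i,\qquad c(z_j)=e_i\ \ (1\le j\le r),\qquad c(f_j)=e_i\ \ (1\le j<r).
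\end{equation}

Pick a vertex $y_0$ of $R_0$, so that $c(y_0)=u$. Starting from $v\times Y$, we proceed in four phases.

\smallskip
\textsc{Phase 1:} \emph{We add $Z$.} First add $uv\times y_0$ by a tree move. The disk $D$ grows from $y_0$. We follow its moves, keeping known exactly the part of $Z$ that lies over the known part of $D$.

Suppose a tree move in $D$ adds an edge $f$ and a vertex $y'$. Choose a vertex $w$ of $c(f)$ and add $w\times f$ by a tree move. Then grow $c(y')\times y'$, which is a vertex, an edge or a polygon, from $w\times y'$. Suppose instead that a cell move in $D$ adds an edge $f$ using a $2$-cell $\tau$. Choose a vertex $w$ of $c(\tau)$. All other edges of $w\times\tau$ are known, so a cell move adds $w\times f$. In both cases, transporting the connected $1$-skeleton of $c(f)$ along $f$ yields the remaining vertical edges of $Z$ over $f$.

At the end of this phase, for each vertex $y\ne y_0$ of $D$, the fiber $G_y$ is the disjoint union of $v$ and the $1$-skeleton of $c(y)$.

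\smallskip
\textsc{Phase 2:} \emph{We add $K^+$ over $R$.} Add $K^+\times y_0$ by tree moves. Then transport $K^+$ along a spanning tree $T_R$ of $R$, moving away from $y_0$. Lemma~\ref{lem:transport} applies to each edge $f=yy'$ of $T_R$. Indeed, the components of $K^+\cap G_{y'}$ are $v$ and $c(y')$, and the edges $v\times f$ and $w\times f$ are known, for any vertex $w$ of $c(f)\subset c(y')$.

\smallskip
\textsc{Phase 3:} \emph{We add the edges $e_i\times y_0$.} Fix $i$ and write $e=ab$ for $e_i=a_ib_i$. Both $K^+\times z_0$ and $K^+\times z_{r+1}$ are known. By \eqref{eq:cross}, so are $a\times f_j$ for $0\le j<r$, and $b\times f_j$ and $e\times z_j$ for $1\le j\le r$. Let $H$ be the forest obtained from $K^+$ by deleting the vertex $b$. Let $p$ be the neighbor of $b$ on the path in $K^+$ from $b$ to $v$.

Transport $H$ along $f_0,\dots,f_{r-1}$. This is allowed because $H\cap G_{z_j}$ consists of the two vertices $v$ and $a$, for $1\le j\le r$. Next, transport along $f_r$ the component of $H$ that contains $v$ and $p$. It is already known over both ends of $f_r$, and $v\times f_r$ is known. Now $p\times f_j$ is known for all $0 \le j \le r$. Therefore:
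\begin{compactitem}[ -- ]
\item the squares $pb\times f_r,\dots,pb\times f_1$ yield, in this order, the edges $pb\times z_r,\dots,pb\times z_1$;
\item the square $pb\times f_0$ yields $b\times f_0$;
\item the square $e\times f_0$ yields $e\times z_0$.
\end{compactitem}
All vertical edges over $T_R$ are known, so squares carry $e$ from $z_0$ to $y_0$. All vertical edges over $f_0,\dots,f_{r-1}$ are known as well, so we can add $K^+\times z_j$ for $1\le j\le r$. We do this for each $i$; the vertices $z_1,\dots,z_r$ are different for different $i$.

\smallskip
\textsc{Phase 4:} \emph{We add the rest.} Now $X_1\times y_0$ is known. Extend a spanning tree of $D$ to a spanning tree $T$ of $Y$. If $y$ is a vertex of $R$, or one of the $z_j$, or lies outside $D$, then $G_y$ is connected and contains $v$. For any other $y$, the fiber $G_y$ has a second component, the $1$-skeleton of $c(y)$. In this case $f_y$ lies in $D$, so $w\times f_y$ is known for any vertex $w$ of $c(f_y)\subset c(y)$. Lemma~\ref{lem:complete} finishes the proof.
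\end{proof}

We now return to manifolds. Let $B$ be a subcomplex of the $d$-manifold $M$ that is a PL $d$-ball. It determines two disjoint subcomplexes of $X(M)$: the subcomplex $A(B)$ dual to the interior faces of $B$, and the subcomplex $X_0(B)$ dual to the faces of $M$ that are not in $B$.

\begin{thm}\label{thm:relative}
Let $M$ be strongly simply connected, and let $B$ be as above. There is an $m$, depending only on $X_0(B)$, such that $X(M)\times Y$ grows from $A(B)\times Y$ for every connected $m$-wide complex $Y$.
\end{thm}

\begin{proof}
We first show that $X_0=X_0(B)$ is simply connected. Set $V=V(M)$. The complex $X_0$ is a deformation retract of $M\setminus(B\cup M^{(d-3)})$, so by general position it suffices to show that $V\setminus B$ is simply connected. For $d=2$ this set is an open disk. For $d\ge3$, write $V$ as the union of $V\cap B$ and $V\setminus\inter B$. These are PL manifolds with common boundary $\partial B\setminus\Sigma$. Since $\Sigma\cap\partial B$ has codimension at least $3$ in the PL sphere $\partial B$, this boundary is simply connected. So both pieces are connected, and by van Kampen's theorem $\pi_1(V\setminus\inter B)$ is a free factor of $\pi_1(V)=1$. The interior $V\setminus B$ of $V\setminus\inter B$ is thus simply connected.

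Every vertex of $X(M)$ lies in $A=A(B)$ or in $X_0$. The edges that lie in neither are dual to the ridges in $\partial B$; call them \emph{crossing}. Pick a crossing edge $uv$ with $v\in A$, and set $X_1=X_0\cup uv$. By Proposition~\ref{prop:core}, $X_1\times Y$ grows from $v\times Y$. None of the added vertices lies in $A\times Y$, so the same moves can be performed starting from $A\times Y$.

Only edges of the form $g\times y$, with $g$ crossing, are still missing. Each $(d-2)$-face of $\partial B$ is dual to a polygon with exactly two crossing edges. Since the dual graph of $\partial B$ is connected, cell moves in these polygons yield all crossing edges over $y$, starting from $uv\times y$.
\end{proof}

To apply this we need a supply of wide manifolds.

\begin{proposition}\label{prop:wide}
For each $m\ge1$ there is a $t$ such that an $n$-manifold $N$ is $m$-wide in each of the following cases:
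\begin{compactenum}[\rm (a)]
\item $n\ge(2m+1)^2$;
\item $N$ is a $2$-sphere whose dual graph has treewidth at least $t$;
\item the link of some face $\sigma$ of codimension $3$ is such a $2$-sphere.
\end{compactenum}
In case {\rm (c)} the disk $D$ can be found inside $\partial\sigma^*$.
\end{proposition}

\begin{proof}
(a) Fix a facet $\Delta$ of $N$. For a face $\sigma$ of $\Delta$ of codimension $1$, $2$ or $3$, let $\sigma^\#$ be the union of the closed cells of $\partial\sigma^*$ that do not contain the vertex $\Delta^*$. In codimension $1$ it is a vertex, and in codimension $2$ it is a path. In codimension $3$, the intersection property shows that the polygons of the $2$-sphere $\partial\sigma^*$ around $\Delta^*$ form a disk, and $\sigma^\#$ is the complementary disk. In all cases the boundary of $\sigma^\#$ is the union of the $\rho^\#$ with $\sigma\subsetneq\rho\subsetneq\Delta$. Moreover $\sigma^\#\cap\rho^\#=\tau^\#$, where $\tau$ is the smallest face containing $\sigma$ and $\rho$, and $\Delta^\#=\emptyset$. So the balls $\sigma^\#$ form a subdivided copy, inside $X(N)$, of the $2$-skeleton of the polar polytope of $\Delta$.

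By Gr\"unbaum \cite[Theorem~11.1.1]{Grunbaum}, the face complex of any $n$-polytope is a refinement of that of the $n$-simplex. Hence $X(N)$ contains a subdivided copy of every simplicial $2$-complex with at most $n+1$ vertices. Apply this to the subdivision of $Q$ into $2m\times2m$ equal squares, each cut along a diagonal.

(b), (c) Tile $Q$ as a brick wall, with at least three rows and columns of bricks of diameter at most $1/m$. The graph $\Gamma$ of this tiling has maximum degree $3$, and it is a subdivision of a $3$-connected planar graph. By the excluded grid theorem \cite{RoSe}, there is a $t$ such that every graph of treewidth at least $t$ has $\Gamma$ as a minor, and thus contains a subdivision of $\Gamma$. In particular this holds for the graph of the $2$-sphere $X(N)$ in case (b), and of $\partial\sigma^*$ in case (c). By Whitney's theorem \cite{Diestel}, $\Gamma$ embeds in the sphere in only one way up to homeomorphism. So the subdivided bricks bound disks, whose union $D$ is a subcomplex homeomorphic to $Q$, with each cell inside one brick.
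\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
We use Lemma~\ref{lem:dual} throughout, and write $X=X(M)$.

(i) $\Rightarrow$ (iii), (iv). Apply Theorem~\ref{thm:relative} with $B$ a single facet, so that $A(B)$ is a vertex $v$. If $N$ is LC and $m$-wide, then $v\times X(N)$ is growable and $X\times X(N)$ grows from it. Thus
\[
M\times N \text{ is LC for every $m$-wide LC manifold } N.
\]
Now use Proposition~\ref{prop:wide}, and the fact that all $2$-spheres are LC.

(i) $\Rightarrow$ (v). Apply Theorem~\ref{thm:relative} with $B$ the union of two facets sharing a ridge, so that $A=A(B)$ is an edge. The cube $A^{k-1}$ contains the product of two paths with $2^{\lfloor(k-1)/2\rfloor}$ vertices each, because cubes have Hamiltonian paths. So for $k$ large it is $m$-wide, and so is every complex $X^{j}\times A^{k-1-j}$. Therefore $X^{j+1}\times A^{k-1-j}$ grows from $X^j\times A^{k-j}$, for $j=0,\dots,k-1$. Since $A^k$ is growable by Corollary~\ref{cor:product}, so is $X^k$.

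Each of (iii), (iv), (v) implies (ii), since there are LC spheres of every dimension and $2$-spheres of arbitrarily large treewidth. Finally, if $M\times N$ is LC, then $X\times X(N)$ is growable, hence simply connected. So $X$ is simply connected, which is (i).
\end{proof}

In fixed dimension, a change inside a single facet of each factor is enough.

\begin{cor}\label{cor:onefacet}
Let $M$ and $N$ be strongly simply connected simplicial manifolds of dimension at least $3$. Subdividing only the interior of one facet of each, we can obtain simplicial manifolds $M'$ and $N'$ such that $M'\times N'$ is LC. If $M=N$, we can take $M'=N'$.
\end{cor}

\begin{proof}
Choose a facet in each of $M$ and $N$, and let $m$ be large enough for Theorem~\ref{thm:relative} to hold for both. Let $d=\dim M$. Take a simplicial $3$-polytope whose boundary $S$ is as in Proposition~\ref{prop:wide}(b), and let $P$ be the $(d-2)$-fold bipyramid over it. Then $S$ is the link of a face $\sigma$ of codimension $3$ in $\partial P$. Let $F$ be a facet of $P$ not containing $\sigma$. Obtain $M'$ by replacing the chosen facet of $M$ with the Schlegel diagram $B$ of $P$ based at $F$. This does not subdivide the boundary of the facet, and it does not change $X_0$.

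The complex $A_M=A(B)$ consists of the faces of dimension at most $2$ of the simple polytope polar to $P$ that avoid the vertex $F^*$. It contains $\partial\sigma^*$, so it is $m$-wide. It is also growable. To see this, add its vertices in increasing order with respect to a generic linear function that is maximal at $F^*$. For each new vertex $y$, add one descending edge by a tree move. Any other descending edge spans with it a polygon whose top vertex is $y$, and so can be added by a cell move.

Construct $N'$ and $A_N$ in the same way. The product $A_M\times A_N$ is growable by Corollary~\ref{cor:product}. By Theorem~\ref{thm:relative}, used once for each factor, $A_M\times X(N')$ grows from $A_M\times A_N$, and $X(M')\times X(N')$ grows from $A_M\times X(N')$.
\end{proof}

\begin{example}\label{ex:square}
Let $M$ be a simplicial $3$-sphere that contains the connected sum of three trefoil knots as a cycle of three edges. Such spheres exist, and none of them is LC \cite[Corollary~2.20]{BZ}. The sphere $M'$ of Corollary~\ref{cor:onefacet} contains the same cycle. So $M'$ is not LC, although $M'\times M'$ is.
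\end{example}

Next we show that large treewidth is necessary, whatever the dimension of the second factor.

\begin{proposition}\label{prop:sharp}
For every $d\ge4$ and every $t$ there is a simply connected PL $d$-manifold $M$ such that $M\times N$ is not LC for any manifold $N$ whose dual graph has treewidth at most $t$.
\end{proposition}

\begin{proof}
For a simple graph $\Gamma$, let $\widehat\Gamma$ be the complex obtained by attaching a $2$-cell along every cycle. Let $M$ be a PL $d$-manifold and $X=X(M)$. If $M\times N$ is LC and $\Gamma$ is the dual graph of $N$, then $X\times\widehat\Gamma$ is growable. Conversely, if $X\times\widehat\Gamma$ is growable for some $\Gamma$, then $M$ is simply connected. So if the claim fails for $d$ and $t$, then $M$ is simply connected if and only if $X\times\widehat\Gamma$ is growable for some $\Gamma$ of treewidth at most $t$.

This last condition is decidable. A set of edges of $X\times\widehat\Gamma$ is encoded by one set of vertices of $\Gamma$ for each edge of $X$, and one set of edges of $\Gamma$ for each vertex of $X$. Sets of vertices are encoded similarly. Being growable means that there is a spanning tree such that every set of edges that contains it, and admits no cell move, is the set of all edges. The $2$-cells of $X\times\widehat\Gamma$ are indexed by a cell of $X$ together with a vertex, an edge or a cycle of $\Gamma$. Hence growability is expressed by a monadic second-order sentence about $\Gamma$, with quantifiers over sets of vertices and of edges, and this sentence can be computed from $X$. By a theorem of Courcelle (see \cite{CE}), one can decide whether a given such sentence holds in some finite graph of treewidth at most $t$.

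We could thus decide whether a given PL $d$-manifold is simply connected. But for $d\ge4$, from any finite presentation one can construct a closed PL $d$-manifold with that fundamental group \cite{Markov}, and triviality of finitely presented groups is undecidable \cite{Rabin}.
\end{proof}

\begin{remark}
Together with Main Theorem~\ref{main1}, this gives a dichotomy. A class of $2$-spheres contains, for each simply connected PL manifold $M$, a sphere $S$ with $M\times S$ LC if and only if its dual graphs have unbounded treewidth. For instance, the boundaries of bipyramids do not form such a class. We do not know whether item (iv) remains true if $S$ ranges over all LC manifolds of large treewidth.
\end{remark}

We turn to Main Theorem~\ref{main2}. We use the theorem of \cite{Ben16} in the following form, which includes manifolds with boundary. \emph{If $U$ is a PL triangulation of a compact simply connected $d$-manifold, $d\ne4$, then $\sd^rU$ is LC for some $r$.} Here LC means that, after the removal of a facet, the triangulation collapses onto the union of its boundary and a complex of dimension at most $d-2$ \cite{Ben12}.

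\begin{proposition}\label{prop:subdivide}
If $M$ is a strongly simply connected $d$-manifold and $d\ge5$, then $\sd^sM$ is LC for some $s$.
\end{proposition}

\begin{proof}
In $\sd M$, the subdivided $X(M)$ and the subdivided $M^{(d-3)}$ are full subcomplexes on complementary sets of vertices. Let $U$ and $W$ be their respective derived neighborhoods in $\sd^2M$. Then $U$ is a regular neighborhood of $X(M)$ in the PL manifold $V(M)$. So $U$ is a compact simply connected PL manifold, with $U\cup W=\sd^2M$ and $U\cap W=\partial U$.

Choose $r$ such that $\sd^rU$ is LC. The corresponding collapses involve only interior faces of $\sd^r U$. Hence $\sd^{r+2}M$ minus a facet collapses onto $\sd^rW\cup P$, with $\dim P\le d-2$.

A derived neighborhood of a full subcomplex collapses onto that subcomplex, and barycentric subdivisions preserve collapses \cite[Chapter~II]{Hudson}. Thus $\sd^rW$ collapses onto a $(d-3)$-complex. Order these collapses by decreasing dimension, and perform only those that remove a $d$-face or a $(d-1)$-face. Their free faces have dimension at least $d-2$, so they are not proper faces of any face of $P$. These collapses are therefore valid in $\sd^rW\cup P$, and they leave a complex of dimension at most $d-2$.
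\end{proof}

\begin{example}\label{ex:susp}
Let $S$ be the double suspension of a triangulated Poincar\'e homology sphere $H$. It is a $5$-sphere by the theorem of Edwards and Cannon. Its regular part is the complement of the suspension circle, and deformation retracts onto $H$. So $S$ is simply connected, but not strongly. Consequently no subdivision of $S$ is LC, and neither is any product $S\times N$. That $S$ itself is not LC had been suggested, on experimental grounds, by Benedetti and Pavelka \cite{BP}.
\end{example}

To get around such examples we change the triangulation. The tool is a theorem of Kervaire \cite{Kervaire}: \emph{for $n\ge4$, every PL homology $n$-sphere bounds a compact contractible PL manifold.} Using it to exchange acyclic pieces for contractible ones is a classical device in the study of homology manifolds (cf.\ \cite{Sato}), and the acyclic complex below is familiar from the plus construction.

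\begin{proposition}\label{prop:retriangulate}
For $d\ge5$, every simply connected $d$-manifold $M$ is homeomorphic to a strongly simply connected simplicial $d$-manifold.
\end{proposition}

\begin{proof}
Let $V=V(M)=M\setminus\Sigma$. By duality, $H_2(M,V)\cong H^{d-2}(\Sigma)=0$, so $H_1(V)=0$. Thus the finitely generated group $\pi_1(V)\cong\pi_1(X(M))$ is perfect. Choose generators $g_1,\dots,g_n$, and write $g_i=w_i(g_1,\dots,g_n)$, where each word $w_i$ is a product of commutators. The $2$-complex $P$ of the presentation
\[
\langle\,x_1,\dots,x_n\mid x_1^{-1}w_1,\dots,x_n^{-1}w_n\,\rangle
\]
is acyclic, and there is a map $P\to V$ sending $x_i$ to $g_i$. Since $d\ge5$, we may assume that this map is a PL embedding. Let $B$ be a regular neighborhood of its image in $V$. Then $B$ is a compact acyclic PL $d$-manifold, and $\pi_1(B)\to\pi_1(V)$ is onto.

The boundary $\partial B$ is a PL homology $(d-1)$-sphere, so it bounds a contractible PL manifold $C$. Set
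\[
M'\;=\;(M\setminus\inter B)\;\cup_{\partial B}\;C.
\]
This is a compact polyhedron and a topological manifold; fix any triangulation of the polyhedron. Its regular part is $V'=(V\setminus\inter B)\cup C$. As $C$ is contractible, $V'\simeq V'/C=V/B$, and this space is simply connected because $\pi_1(B)\to\pi_1(V)$ is onto. So $M'$ is strongly simply connected. Similarly, $M'\simeq M/B$ is simply connected.

It remains to compare $M'$ with $M$. The PL homology $d$-sphere $B\cup_{\partial B}C$ bounds a contractible PL manifold $E$. Glue $E$ to $M\times[0,1]$ along $B\times1$. The result is a topological cobordism $W$ between $M$ and $M'$. We have $W\simeq W/E\simeq M/B$, and the inclusion $M\subset W$ corresponds to the quotient map $M\to M/B$. So $W$ is simply connected, and $H_*(W,M)=0$ because $B$ is acyclic. By duality $H_*(W,M')=0$ as well. Hence $W$ is a simply connected $h$-cobordism of dimension at least $6$. By the topological $h$-cobordism theorem \cite[Essay~III]{KS}, $M'$ is homeomorphic to $M$.
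\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
LC manifolds are strongly simply connected by Lemma~\ref{lem:dual}. Since this property is invariant under subdivision, and implies simple connectivity, we get the ``only if'' parts of (a) and (b). For $d\le3$ all manifolds are PL, and the ``if'' parts are the theorem of \cite{Ben16}. For $d\ge5$, part (a) is Proposition~\ref{prop:subdivide}, and (b) follows by applying Proposition~\ref{prop:retriangulate} first.

For the last claims, let $M$ be a closed topological manifold of dimension $d\ge5$. It has a PL structure if and only if its Kirby--Siebenmann class $\kappa(M)\in H^4(M;\mathbb Z_2)$ vanishes \cite{KS}. By Galewski--Stern \cite{GS} and Matumoto, it is triangulable if and only if $\delta\kappa(M)=0$, where $\delta\colon H^4(\,\cdot\,;\mathbb Z_2)\to H^5(\,\cdot\,;\Lambda)$ is a Bockstein homomorphism and $\Lambda$ is the kernel of the Rokhlin invariant on the homology cobordism group. Let $M$ be simply connected. By Poincar\'e duality $H^4(M;\mathbb Z_2)=0$ if $d=5$, and $H^5(M;\Lambda)=0$ if $d=6$. In both cases $M$ is triangulable, and (b) applies.

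Finally, let $E_8$ be Freedman's simply connected $4$-manifold with intersection form $E_8$, for which $\kappa(E_8)\ne0$ \cite{Freedman}. For $d\ge6$ the manifold $M=E_8\times S^{d-4}$ is simply connected. The class $\kappa(M)$ is the pullback of $\kappa(E_8)$, so it is nonzero, while $\delta\kappa(M)$ is pulled back from $H^5(E_8;\Lambda)=0$. Thus $M$ has an LC triangulation, but no PL structure.
\end{proof}

\begin{remark}\label{rem:four}
In dimension four, part (b) can fail only for a counterexample to the $11/8$ conjecture. Indeed, a triangulable $4$-manifold is smoothable. If it is simply connected and not such a counterexample, then by the theorems of Donaldson, Rokhlin and Freedman it is homeomorphic to $S^4$ or to a connected sum of copies of $\mathbb{CP}^2$, $S^2\times S^2$ and the K3 surface, with either orientation. These manifolds have handle decompositions without $1$- and $3$-handles \cite{GoSt}, and hence LC triangulations by \cite{Ben16}.

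As for part (a), an LC subdivision of a $4$-manifold yields a handle decomposition without $3$-handles \cite{Ben16}. Exotic $4$-spheres with no such decomposition have recently been announced (see the account in \cite{Cond}). If confirmed, they show that $d=4$ must be excluded from (a). Nothing above depends on this announcement, and Main Theorem~\ref{main1} holds for all $4$-manifolds.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AB} K.~A. Adiprasito and B.~Benedetti, \emph{Subdivisions, shellability, and collapsibility of products}, Combinatorica 37 (2017), 1--30.

\bibitem{Ben09} B.~Benedetti, \emph{Collapses, products and LC manifolds}, arXiv:0911.4656 (2009); J. Combin. Theory Ser. A 118 (2011).

\bibitem{Ben12} B.~Benedetti, \emph{Discrete Morse theory for manifolds with boundary}, Trans. Amer. Math. Soc. 364 (2012), 6631--6670.

\bibitem{Ben16} B.~Benedetti, \emph{Smoothing discrete Morse theory}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016); arXiv:1212.0885. See also arXiv:1010.0548, Theorem~5.2.

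\bibitem{BP} B.~Benedetti and M.~Pavelka, \emph{2-LC triangulated manifolds are exponentially many}, Ann. Inst. Henri Poincar\'e D 11 (2024); arXiv:2106.12136.

\bibitem{BZ} B.~Benedetti and G.~M. Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011), 205--243.

\bibitem{Cohen} M.~M. Cohen, \emph{Dimension estimates in collapsing $X\times I^q$}, Topology 14 (1975), 253--256.

\bibitem{Cond} \emph{Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids}, preprint, arXiv:2612.09805 (2026).

\bibitem{CE} B.~Courcelle and J.~Engelfriet, \emph{Graph Structure and Monadic Second-Order Logic}, Cambridge Univ. Press, 2012.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DJ} B.~Durhuus and T.~Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nuclear Phys. B 445 (1995), 182--192.

\bibitem{Freedman} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

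\bibitem{GS} D.~E. Galewski and R.~J. Stern, \emph{Classification of simplicial triangulations of topological manifolds}, Ann. of Math. 111 (1980), 1--34.

\bibitem{GoSt} R.~E. Gompf and A.~I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Amer. Math. Soc., 1999.

\bibitem{Grunbaum} B.~Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Springer, 2003.

\bibitem{Hudson} J.~F.~P. Hudson, \emph{Piecewise Linear Topology}, Benjamin, 1969.

\bibitem{Kervaire} M.~A. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969), 67--72.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Princeton Univ. Press, 1977.

\bibitem{Markov} A.~A. Markov, \emph{Insolubility of the problem of homeomorphy}, Proc. Internat. Congress Math. 1958, 300--306.

\bibitem{Rabin} M.~O. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. 67 (1958), 172--194.

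\bibitem{RoSe} N.~Robertson and P.~D. Seymour, \emph{Graph minors V. Excluding a planar graph}, J. Combin. Theory Ser. B 41 (1986), 92--114.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Sato} H.~Sato, \emph{Constructing manifolds by homotopy equivalences I}, Ann. Inst. Fourier 22 (1972), 271--286.

\bibitem{Zeeman} E.~C. Zeeman, \emph{On the dunce hat}, Topology 2 (1964), 341--358.

\end{thebibliography}

\end{document}
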